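\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\sgn}{sgn}

\title{Real poles of high order and the real Milnor fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a real polynomial $f$ in any number $d\geq 2$ of variables, we determine all poles of order at least $d-1$ of the zeta functions defined by the virtual Poincar\'e polynomial, with and without signs. In particular, nonzero contributions to such a pole never cancel. These poles give monodromy eigenvalues at real points and, up to an integer shift, poles of the distribution $|f|^s$. In the absence of resonance, the poles of order at least $d-1$ of the naive zeta function and of $|f|^s$ coincide.
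\end{abstract}

\maketitle

\section*{Introduction}

Let $f$ be a polynomial in $d$ variables vanishing at the origin. The poles of its topological and motivic zeta functions \cite{DL} have order at most $d$. They lie among the numbers $-\nu_i/N_i$, where $(\nu_i,N_i)$ are the numerical data of an embedded resolution. There are two basic problems: to decide which candidates are poles, and to explain what the poles mean. The monodromy conjecture predicts that a pole $s_0$ is a root of the Bernstein--Sato polynomial $b_{f,0}$, so that $e^{2i\pi s_0}$ is a monodromy eigenvalue at some point near the origin.

For complex curves, Veys solved the first problem \cite{Veys} and Loeser the second \cite{Loeser}. In higher dimension, known cases of the conjecture include:
\begin{itemize}
\item hyperplane arrangements \cite{DY},
\item the ``remarkable'' poles of any polynomial \cite{BSZ},
\item poles of order $d$ \cite{NX} and of order $d-1$ \cite{Est}.
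\end{itemize}

When $f$ is real, Fichou \cite{Fichou} used the virtual Poincar\'e polynomial $\beta$ of \cite{MP} to define a naive zeta function $Z_{\beta,0}$ and zeta functions with signs $Z^{\pm}_{\beta,0}$. They are blow-Nash invariants. Jaudon \cite{Jau1} studied both problems for $d=2$. He determined the poles of $Z_{\beta,0}$ and of its topological specialization $Z_{top,0}$, and found the corresponding eigenvalues at real points. With signs, he treated the candidates having a single nonzero contribution and left open whether several contributions can cancel. For arbitrary $d$ he identified the largest pole \cite{Jau2}.

We address both problems, for every real polynomial, for the poles of order at least $d-1$. Fix $q\in\Q_{>0}$. A \emph{$q$-curve} is a curve of the resolution cut out by $d-1$ components with $\nu_i/N_i=q$. It is \emph{essential} unless it belongs to an explicit class modeled on the exceptional curves of valency one or two. It has \emph{type $*$} if it has a real point over the origin, and \emph{type $\pm$} if such a point is adherent to $\{\pm f>0\}$ (Definition \ref{def:curve}).

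\begin{thm}[= Theorem \ref{thm:criterion}]
The number $-q$ is a pole of order at least $d-1$ of $Z^{\pm}_{\beta,0}$ if and only if there is an essential $q$-curve of type $\pm$. It is a pole of order at least $d-1$ of $Z_{\beta,0}$, or equivalently of $Z_{top,0}$, if and only if there is an essential $q$-curve of type $*$.
\end{thm}

This answers the cancellation question of \cite{Jau1} in every dimension. Our second result connects these poles with real analysis.

\begin{thm}[= Theorems \ref{thm:eigen}, \ref{thm:arch} and \ref{thm:exact}]
Let $-q$ be a pole of order at least $d-1$ of $Z_{\beta,0}$.
\begin{enumerate}
\item $e^{-2i\pi q}$ is a monodromy eigenvalue at a real point of $\{f=0\}$ in every neighborhood of the origin.
\item On every neighborhood of $0\in\R^d$, the distribution $|f|^s$ has a pole at $-q-k$ for some integer $k\geq0$.
\end{enumerate}
If no $\nu_j-qN_j$ is a negative integer and $r\in\{d-1,d\}$, then $-q$ is a pole of order $r$ of $Z_{\beta,0}$ if and only if it is a pole of order $r$ of $|f|^s$ near the origin.
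\end{thm}

For poles beyond the log canonical threshold that come from a curve over the origin, we show more: the eigenvalue occurs in the class of a real Milnor fiber. The same holds for a prescribed sign, apart from one explicit configuration, which does occur. We do not treat poles of order less than $d-1$, so for $d\geq3$ this is not a proof of the full real monodromy conjecture.

The paper has four sections. Section \ref{sec1} fixes notation. Section \ref{sec2} describes the numerical data along a $q$-curve by means of the minimal model program. This method comes from Nicaise and Xu \cite{NX}, and Esterov \cite{Est} used it to prove the inequality $\alpha_p\leq1$ that appears below. We need two further facts, a local-to-global statement and a congruence. Section \ref{sec3} proves the criterion. Section \ref{sec4} deals with monodromy and with $|f|^s$. There, the passage from a nonzero real cycle to a pole follows an idea of Barlet \cite{Barlet}.

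\section{Real zeta functions and curves of constant ratio}\label{sec1}

\begin{notation}
Let $d\geq2$ and let $f\in\R[x_1,\dots,x_d]$ be nonzero with $f(0)=0$. Let $V$ be its complex zero set. Fix a projective embedded resolution $\sigma:X\to\mathbb{A}^d$ defined over $\R$. We assume that $\sigma$ is an isomorphism outside $V$ and that $\sigma^{-1}(0)$ is a union of components of $\sigma^{-1}(V)$.

Let $(E_j)_{j\in J}$ be the complex irreducible components of $\sigma^{-1}(V)$. Their union has simple normal crossings, and we take the components over $\R$ to be smooth, so that each $E_j$ with a real point is defined over $\R$. Write
$$\operatorname{div}(f\circ\sigma)=\sum N_jE_j,\qquad \operatorname{div}(\sigma^*dx)=\sum(\nu_j-1)E_j,$$
where $dx=dx_1\wedge\dots\wedge dx_d$, and put $E_I^0=\bigcap_{i\in I}E_i\setminus\bigcup_{j\notin I}E_j$. For $a\in V$, the complex log canonical threshold $\lct_a(f)$ is the minimum of $\nu_j/N_j$ over the components meeting $\sigma^{-1}(a)$.
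\end{notation}

Locally along $E_I^0$, write $f\circ\sigma=h\prod_{i\in I}y_i^{N_i}$ and put $m=\gcd_{i\in I}N_i$. The equations $t^mh=\pm1$ define coverings $\widetilde E_I^{0,\pm}\to E_I^0$. We always apply $\beta$ to the set of real points. By \cite[Propositions 4.2 and 4.4]{Fichou},
\begin{align*}
Z_{\beta,0}(f;u^{-s})&=\sum_{I\neq\emptyset}\beta\big(E_I^0\cap\sigma^{-1}(0)\big)\prod_{i\in I}\frac{u-1}{u^{\nu_i+sN_i}-1},\\
(u-1)Z^{\pm}_{\beta,0}(f;u^{-s})&=\sum_{I\neq\emptyset}\beta\big(\widetilde E_I^{0,\pm}|_{\sigma^{-1}(0)}\big)\prod_{i\in I}\frac{u-1}{u^{\nu_i+sN_i}-1}.
\end{align*}
We denote these functions by $Z^*$ and $Z^\pm$, and let $\e$ run over $\{*,+,-\}$. A pole at $s=-q$ means a pole at $T=u^{q}$ of the rational function of $T=u^{-s}$. The real topological zeta function of \cite{Jau1} is $Z_{top,0}=\lim_{u\to1}Z^*$.

Put $X^*=X(\R)$, and let $X^\pm$ be the closure of $\{\pm f\circ\sigma>0\}$ in $X(\R)$. From now on $q\in\Q_{>0}$ is fixed and $\alpha_j=\nu_j-qN_j$.

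\begin{defi}\label{def:curve}
A \emph{$q$-corner} is a point of $\sigma^{-1}(0)$ lying on $d$ components with $\alpha_i=0$. A \emph{$q$-curve} is a connected component $C$ of $\bigcap_{i\in I}E_i$ that meets $\sigma^{-1}(0)$, where $|I|=d-1$ and $\alpha_i=0$ for all $i\in I$. It is \emph{vertical} if $C\subset\sigma^{-1}(0)$ and \emph{horizontal} otherwise. It has \emph{type $\e$} if $C\cap\sigma^{-1}(0)\cap X^\e\neq\emptyset$.

A point $p\in C$ is \emph{marked} if it lies on a further component, whose data we denote by $(\nu_p,N_p)$. At other points set $(\nu_p,N_p)=(1,0)$. Put
$$\alpha_p=\nu_p-qN_p,\qquad\gamma_p=1-\alpha_p.$$
The curve $C$ is \emph{inessential} if it is vertical, has a point with $\alpha_p<0$, and has at most two complex points with $\alpha_p\neq1$. Otherwise it is \emph{essential}.
\end{defi}

The existence of a $q$-curve implies $q\geq\lct_0(f)$. To a $q$-curve $C$ we attach
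$$m=\gcd_{i\in I}N_i,\qquad w_C=\prod_{i\in I}N_i^{-1},\qquad h_C=\Big(f\circ\sigma\Big/\prod_{i\in I}y_i^{N_i}\Big)\Big|_C,$$
where the $y_i$ are equations of the $E_i$ at the generic point of $C$, real when $C$ has a real point. The rational function $h_C$ is well defined modulo $m$-th powers, and
\begin{equation}\label{eq:h}
\ord_ph_C\equiv N_p \pmod m.
\end{equation}
The multivalued form $f^{-q}dx$ has logarithmic poles along the $E_i$, $i\in I$. Its iterated residue $\omega_C$ on $C$ has order $-\gamma_p$ at $p$. Hence, if $C$ is vertical of genus $g$,
\begin{equation}\label{eq:degree}
\sum_{p\in C}\gamma_p=2-2g.
\end{equation}

\section{Numerical data along a curve of constant ratio}\label{sec2}

In this section all varieties are complex.

\begin{prop}\label{prop:structure}
Let $C$ be a $q$-curve.
\begin{enumerate}
\item If $C$ is horizontal, then $\lct_a(f)=q$ for all but finitely many $a\in\sigma(C)$. If moreover $q>\lct_0(f)$, then $\alpha_p<0$ for all $p\in C\cap\sigma^{-1}(0)$.
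\item If $C$ is vertical and $q=\lct_0(f)$, then $0\leq\alpha_p\leq1$ for all $p\in C$.
\item If $C$ is vertical and $q>\lct_0(f)$, then $C\simeq\mathbb{P}^1$ and exactly one point, denoted $\infty$, has $\alpha_\infty<0$. Every other point satisfies $0\leq\gamma_p<1$. If $\gamma_p<1/2$, then $\gamma_p/q$ is an integer and
$$\gamma_p/q\equiv N_p\pmod m.$$
\end{enumerate}
\end{prop}

We use the following standard results.
\begin{enumerate}
\item[(A)] In a log canonical (lc) pair, an intersection of lc centers is a union of lc centers, and an lc center that is minimal through a point is normal there \cite[Theorem 9.1]{Fujino}. For a dlt pair $(Y,\Delta)$, the lc centers are the strata of $\lfloor\Delta\rfloor$. They are normal, and the pair has simple normal crossings at their generic points. The different $\Diff_C(\Delta)$ on a one-dimensional stratum has coefficients in $[0,1]$, equal to $1$ exactly at the zero-dimensional strata \cite[Theorems 4.16 and 4.19]{Kollar}.
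\item[(B)] Let $(Y,\Delta)$ be lc and let $\pi:Y\to Z$ be a projective contraction with $-(K_Y+\Delta)$ relatively ample. For any union $T$ of lc centers, $\mathcal{O}_Z\to\pi_*\mathcal{O}_T$ is onto, so $T$ meets each fiber in a connected set \cite[Theorem 11.1]{Fujino}.
\item[(C)] Let $\pi$ be a proper birational morphism of normal varieties and $D$ a $\Q$-Cartier divisor. If $-D$ is $\pi$-nef and $\pi_*D\geq0$, then $D\geq0$ and its support contains every fiber it meets \cite[Lemma 3.39]{KM}.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop:structure}]
Let $\Delta=\sum\delta_jE_j$, with $\delta_j=1$ if $E_j$ is exceptional and $\delta_j=\min(1,qN_j)$ otherwise. Put
$$P=\sum_{E_j\text{ exceptional},\ \alpha_j>0}\alpha_jE_j,\qquad Q=\sum_{\alpha_j<0}(-\alpha_j)E_j.$$
Both are supported in $\lfloor\Delta\rfloor$. The divisor of $f^{-q}dx$ is $-(\Delta+Q-P)$, so $K_X+\Delta\sim_\Q P-Q$.

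Run a $(K_X+\Delta)$-minimal model program over $\mathbb{A}^d$ with scaling of an ample divisor. For small rational $\eta>0$, it is also a program for the klt boundary $\Delta-\eta\operatorname{div}(f\circ\sigma)$. It therefore terminates by \cite[Corollary 1.4.2]{BCHM}. All its models are $\Q$-factorial and dlt.

Stop just before the first step whose exceptional locus contains the transform of $C$, or at the end if there is no such step. Call the resulting model $Y$, and keep the same letters for the transforms of divisors. By (A) the transform of $C$ is normal. It is proper over $\mathbb{A}^d$, so we may identify it with $C$. The residue $\omega_C$ depends only on the generic point of $C$. Computing its divisor on $Y$ gives
\begin{equation}\label{eq:adj}
\sum_p\gamma_p\,p=\Diff_C(\Delta)+(Q-P)|_C.
\end{equation}

\emph{First case: $Y$ is the final model.} Then $P-Q$ is nef over $\mathbb{A}^d$ and $P$ is exceptional. By (C), $P=0$ on $Y$ and the support of $Q$ contains every fiber it meets. It misses the fiber over $a$ exactly when $\lct_a(f)\geq q$. It does not contain $C$.

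If $C$ is vertical, $Q$ therefore misses the fiber over $0$. So $q=\lct_0(f)$, and \eqref{eq:adj} gives $0\leq\gamma_p\leq1$. If $C$ is horizontal, $Q$ misses the fiber over a general point of $\sigma(C)$, which gives the first claim of (1). If also $q>\lct_0(f)$, each $p\in C$ over $0$ lies on $Q$. Then $p$ is a stratum, and \eqref{eq:adj} gives $\gamma_p>1$.

\emph{Second case: $C$ lies in the exceptional locus of the contraction $\pi:Y\to Z$ of an extremal ray $R$.} We have $(P-Q)\cdot R<0$. If $P\cdot R$ were negative, the exceptional locus would lie in the support of $P$, which does not contain $C$. Hence $Q\cdot R>0$, and some component $E$ of $Q$ is $\pi$-ample.

We now argue as in the collapsing theorem of \cite{dFKX}. Let $S$ be a stratum in the exceptional locus and let $z\in\pi(S)$. The fiber $\pi^{-1}(z)$ has positive dimension, so it meets $E$. By (B) applied to $S\cup E$, it meets $S\cap E$.

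Take first $S=C$. Since $C\cap E$ is finite, $C$ is contracted by $\pi$, hence vertical, and it meets $E$. Take next for $S$ a zero-dimensional stratum on $C$. It must lie on $E$. Thus $C$ meets no component of $\lfloor\Delta\rfloor$ other than $E$ and the $E_i$, $i\in I$. By \eqref{eq:adj}, $\gamma_p>1$ on $C\cap E$ and $0\leq\gamma_p<1$ elsewhere. By \eqref{eq:degree}, $C$ is rational and $C\cap E$ is a single point $\infty$. As $\alpha_\infty<0$, we have $q>\lct_0(f)$.

It remains to prove the congruence. Let $p\neq\infty$. Near $p$ we have $\Delta=\sum_{i\in I}E_i+qG$, where $\operatorname{div}(f)=\sum_{i\in I}N_iE_i+G$. Fix $i\in I$ and let $r$ be the Cartier index of $E_i$ at $p$. The associated cyclic cover of degree $r$ is \'etale over the smooth locus and has one point $p'$ over $p$. The pulled-back pair is lc, and $p'$ is not an lc center because $p$ is not \cite[Proposition 5.20 and its proof]{KM}.

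By (A), the preimage $C'$ of $C$ is smooth at $p'$, so $C'\to C$ has ramification index $r$ there. The pull-back of $\omega_C$ has order $-\gamma'$ at $p'$, where $1-\gamma'=r(1-\gamma_p)$. Now $\gamma'\geq0$, being a coefficient of the different of an effective boundary. Therefore $\gamma_p\geq1-1/r$.

If $\gamma_p<1/2$, all the $E_i$, $i\in I$, are thus Cartier at $p$. Their intersection is a generically reduced complete intersection in a Cohen--Macaulay variety, so near $p$ it is the smooth curve $C$. Hence $Y$ is smooth at $p$ and the $E_i$ have normal crossings there. It follows that $\gamma_p=q\ord_p(G|_C)$. Since $\ord_p(G|_C)\equiv\ord_ph_C$ modulo $m$, we conclude by \eqref{eq:h}.
\end{proof}

In case (3) we set $\gamma_C=\sum_{p\neq\infty}\gamma_p$. By \eqref{eq:degree},
\begin{equation}\label{eq:gamma}
\alpha_\infty=-(1-\gamma_C),\qquad 0\leq\gamma_C<1.
\end{equation}
The curve is essential exactly when at least two finite points have $\gamma_p>0$. In that case $\gamma_p<\gamma_C$ for every finite point $p$. If $C$ has a real point, then $\infty$ is real by uniqueness, and in a real affine coordinate $z$ we have
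\begin{equation}\label{eq:omega}
\omega_C=\text{const}\cdot\prod_{a\in\C}(z-a)^{-\gamma_a}\,dz.
\end{equation}

\section{Poles of order at least $d-1$}\label{sec3}

\subsection{The contribution of a curve}

For a real point $p$ lying on $d$ components, put $e_p=1$ if $\e=*$. If $\e=\pm$, let $e_p\in\{0,1,2\}$ be the number of real points of the covering above $p$. One has $e_p>0$ exactly when $p\in X^\e$, and $e_p=1$ if one of the $d$ multiplicities is odd.

Regard $u$ as a real variable in $(0,1)$. A factor with $\alpha_i=0$ in $Z^\e$ has principal part $\frac{u-1}{N_i\log u}(s+q)^{-1}$, with a positive coefficient. So $-q$ is a pole of order $d$ exactly when $X^\e$ contains a $q$-corner.

Assume that $X^\e$ contains no $q$-corner, and put $\phi_\alpha=(u-1)/(u^\alpha-1)$. The coefficient of $(s+q)^{-(d-1)}$ in $Z^\e$ is
\begin{equation}\label{eq:sum}
\Big(\frac{u-1}{\log u}\Big)^{d-1}\sum_{C\text{ of type }\e}w_CR_C,
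\end{equation}
where
\begin{equation}\label{eq:R}
R_C=\begin{cases}\sum_pe_p\,\phi_{\alpha_p}&\text{if $C$ is horizontal,}\\ c(u+1)+\sum_pe_p(\phi_{\alpha_p}-1)&\text{if $C$ is vertical.}\end{cases}
\end{equation}
Here $p$ runs over the real marked points of $C\cap\sigma^{-1}(0)$ with $e_p>0$. The integer $c\geq1$ is the number of circles of $C(\R)$ if $\e=*$. If $\e=\pm$, it is the number of circles in the real locus of the smooth projective model of $t^mh_C=\pm1$.

Indeed, a circle has virtual Poincar\'e polynomial $u+1$, and we must remove the real points above the marked points. For $\e=\pm$, the covering near $p$ is $t^mz^{N_p}v(z)=\pm1$ with $v(0)\neq0$. Its real branches correspond to the real roots of $\theta^{\gcd(m,N_p)}v(0)=\pm1$, and there are $e_p$ of them. For $d=2$, formula \eqref{eq:R} is due to Jaudon \cite{Jau1}.

For $a>0$ put
$$\psi_a=\frac{(1-u)u^a}{1-u^a},\qquad\text{so that}\qquad\psi_1=u,\quad\phi_a-1=\psi_a-\psi_1,\quad\phi_{-a}=-\psi_a.$$
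Since $\psi_a\sim u^a$ as $u\to0$, the functions $1$ and $(\psi_a)_{a>0}$ are linearly independent. If $q>\lct_0(f)$ and $C$ is vertical, \eqref{eq:gamma} gives
\begin{equation}\label{eq:Rpsi}
R_C=(c-e_\infty)+c\,\psi_1+\sum_{p\neq\infty}e_p(\psi_{1-\gamma_p}-\psi_1)-e_\infty\psi_{1-\gamma_C}.
\end{equation}

\begin{lem}\label{lem:iness}
If $C$ is inessential, then $R_C=0$.
\end{lem}

\begin{proof}
Choose the real coordinate $z$ so that $\gamma_p=0$ for $p\neq0,\infty$; then $\gamma_0=\gamma_C$. By \eqref{eq:Rpsi} it suffices to show that $c=e_\infty$, and that $c=e_0$ if $\gamma_0\neq0$. This is clear for $\e=*$.

Let $\e=\pm$. By Proposition \ref{prop:structure}(3) and \eqref{eq:h}, $h_C=\kappa z^n$ modulo $m$-th powers in $\R(z)$, with $\kappa\in\R^*$. A monomial change of variables turns $\kappa t^mz^n=\pm1$ into $\{\kappa\theta^{\gcd(m,n)}=\pm1\}\times\mathbb{G}_m$. Each of the numbers in question is then the number of real roots $\theta$.
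\end{proof}

\subsection{The sum of the contributions}

\begin{thm}\label{thm:criterion}
Let $\e\in\{*,+,-\}$. The number $-q$ is a pole of order at least $d-1$ of $Z^\e$ if and only if there is an essential $q$-curve of type $\e$. Its order is $d$ if and only if $X^\e$ contains a $q$-corner. Both statements hold for $Z_{top,0}$ with $\e=*$.
\end{thm}

\begin{proof}
Order $d$ was treated above, and the same argument applies to $Z_{top,0}$. A $q$-curve through a $q$-corner is essential by Proposition \ref{prop:structure}(3). So we may assume that $X^\e$ contains no $q$-corner. Necessity follows from Lemma \ref{lem:iness}. Assume now that there is an essential curve of type $\e$, and discard the inessential ones from \eqref{eq:sum}.

Suppose that $q=\lct_0(f)$. All the $\alpha_p$ in \eqref{eq:R} are positive, and on vertical curves they are at most $1$. So every $R_C$ is positive for $0<u\leq1$, which proves the theorem in this case.

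Suppose from now on that $q>\lct_0(f)$. If $\e=*$, we evaluate at $u=1$. A horizontal curve gives $\sum1/\alpha_p<0$ by Proposition \ref{prop:structure}(1). An essential vertical curve gives
\begin{equation}\label{eq:neg}
R_C(1)=\sum_{p\in C(\R)\setminus\{\infty\}}\frac{\gamma_p}{1-\gamma_p}-\frac{\gamma_C}{1-\gamma_C}<0,
\end{equation}
because $\gamma_p<\gamma_C$ for all finite $p$. This sign argument is that of \cite{Veys,Jau1}. It settles $Z_{top,0}$ and hence $Z^*$.

Let $\e=\pm$. The contributions no longer have a common sign. We assume $\sum w_CR_C=0$ and reach a contradiction in four steps.

\emph{Step 1: no horizontal curve occurs.} Define a linear form by $\ell(1)=-1$ and $\ell(\psi_a)=1$ for all $a>0$. By \eqref{eq:Rpsi}, $\ell(R_C)=0$ for vertical $C$. For horizontal $C$ all $\alpha_p$ are negative, so $\ell(R_C)=-\sum e_p<0$.

\emph{Step 2: no curve in the sum has an odd point.} Here a finite real point $p$ is called \emph{odd} if $\gamma_p<1/2$ and the integer $\gamma_p/q$ is odd. Such a point is marked. It has $e_p=1$, since either $m$ is odd or, by the congruence, $N_p$ is odd.

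Suppose that odd points exist, and choose one, $p$, with $\gamma_p$ minimal among all curves in the sum. It contributes $\psi_{1-\gamma_p}$ with a positive coefficient. By \eqref{eq:Rpsi}, this can only be canceled by a curve $C'$ with $\gamma_{C'}=\gamma_p<1/2$. For all finite points $p'\in C'$, the numbers $\gamma_{p'}/q$ are then integers, and their sum is odd. Non-real points come in conjugate pairs with equal $\gamma_{p'}$, so $C'$ has an odd point $p'$. As $C'$ is essential, $\gamma_{p'}<\gamma_{C'}=\gamma_p$, contrary to minimality.

\emph{Step 3: every curve in the sum has $e_\infty>0$.} This is clear if $m$ is odd. If $m$ is even, the sign of $f\circ\sigma$ beside a general point of $C(\R)$ is that of $h_C$. It changes exactly at the real points with $N_p$ odd. By Step 2 and the congruence, a finite point where it changes has $\gamma_p\geq1/2$. There is at most one such point, since $\gamma_C<1$.

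If $e_\infty=0$, the sign is $\mp$ on both sides of $\infty$. The number of sign changes along the circle $C(\R)$ is even, so there are none. Then $C$ does not have type $\pm$, a contradiction.

\emph{Step 4.} Choose $C$ with $\gamma_C$ maximal. Every finite point of every curve in the sum has $\gamma_p<\gamma_C$. By \eqref{eq:Rpsi} and Step 3, the coefficient of $\psi_{1-\gamma_C}$ in the sum is negative. This is the desired contradiction.
\end{proof}

\begin{cor}\label{cor:root}
Every pole of order at least $d-1$ of $Z^\pm_{\beta,0}$ is a pole of order at least $d-1$ of $Z_{\beta,0}$. Every such pole of $Z_{\beta,0}$ is a root of $b_{f,0}$.
\end{cor}

\begin{proof}
A curve of type $\pm$ has type $*$, which gives the first claim. For the second, $-\lct_0(f)$ is always a root, so assume $q>\lct_0(f)$. Proposition \ref{prop:structure} excludes all $q$-corners, real or not. The computation \eqref{eq:neg}, now summed over all complex points, shows that $-q$ is a pole of order $d-1$ of the complex topological zeta function. Such poles are roots of $b_{f,0}$ by \cite[Main Theorem (4)]{Est}.
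\end{proof}

\begin{ex}
Let $f=z^4x(x-y+z)^2y^5$, for which $\lct_0(f)=1/5$. Blowing up the origin gives a resolution, and the exceptional divisor has data $(3,12)$. It meets the transform of $\{z=0\}$ in a vertical $\frac14$-curve whose marked points have $\alpha_p=\frac34,\frac12,-\frac14$. This curve is essential and has all three types. So $-1/4$ is a double pole of $Z_{top,0}$, $Z_{\beta,0}$ and $Z^\pm_{\beta,0}$.
\end{ex}

\section{Poles, real Milnor fibers and the distribution $|f|^s$}\label{sec4}

\subsection{The real chain near an essential curve}

Put $A^*=\{f\neq0\}\cap\R^d$ and $A^\pm=\{\pm f>0\}\cap\R^d$, oriented by $dx$. Let $\mathcal{L}$ be the local system on $\C^d\setminus V$ spanned by the branches of $f^{-q}$. The function $|f|^{-q}$ is a section of $\mathcal{L}$ on $A^\e$. For every open neighborhood $\Omega$ of $0\in\C^d$, we thus get a Borel--Moore class
$$\Gamma^\e=[A^\e\cap\Omega]\otimes|f|^{-q}\in H_d^{BM}(\Omega\setminus V;\mathcal{L}).$$

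\begin{defi}
Let $q>\lct_0(f)$. An essential vertical $q$-curve of type $\pm$ is \emph{$\pm$-balanced} if the following conditions hold.
\begin{enumerate}
\item Exactly two finite points $a_1,a_2$ have $\gamma_{a_i}\neq0$. Both are real, and $2\gamma_{a_1}+\gamma_{a_2}=1$.
\item The integer $m$ is even. Among the three arcs of $C(\R)\setminus\{a_1,a_2,\infty\}$, the function $\pm h_C$ is generically positive exactly on the two with endpoint $a_2$.
\end{enumerate}
No other curve is called balanced. In particular no curve is $*$-balanced.
\end{defi}

\begin{prop}\label{prop:chain}
Let $q>\lct_0(f)$ and let $C$ be an essential vertical $q$-curve of type $\e$ that is not $\e$-balanced. Then $\Gamma^\e\neq0$ for every $\Omega$.
\end{prop}

\begin{proof}
It suffices to find an open subset of $\Omega\setminus V$ on which $\Gamma^\e$ restricts to a nonzero class. Choose real rational equations $y_1,\dots,y_{d-1}$ of the components through $C$, and extend the coordinate $z$ to a real rational function. These are local coordinates along $C$ outside a finite set, which we enlarge to contain the marked points. Remove small closed discs around this set, symmetrically under conjugation, and call the rest $K\subset\C$.

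For a small disc $D$, the map $(y,z)$ identifies a neighborhood of $K$ with $D^{d-1}\times K$. Since $C$ is vertical, $\sigma$ embeds $(D^*)^{d-1}\times K$ in $\Omega\setminus V$. Write
$$f\circ\sigma=h\prod y_i^{N_i},\qquad\sigma^*dx=v\prod y_i^{\nu_i-1}\,dy\wedge dz,$$
with real units $h,v$. Since $qN_i=\nu_i$, the system $\mathcal{L}$ is pulled back from $K$. Multiplication by $v\prod y_i^{\nu_i}$ identifies it with the system spanned by $vh^{-q}$. On $K$, this is the system $\mathcal{L}_C$ spanned by $\prod(z-a)^{-\gamma_a}$, by \eqref{eq:omega}.

For the orientation $dy\wedge dz$, the coefficient of $\Gamma^\e$ becomes $\prod\sgn(y_i)\cdot|v||h|^{-q}$. So each real half-line in each factor $D^*$ is oriented outwards, and represents the same generator of $H_1^{BM}(D^*)$. By the K\"unneth formula, it remains to show that
$$\Gamma_C=[K\cap\R]\otimes n(z)\prod_a|z-a|^{-\gamma_a}\in H_1^{BM}(K;\mathcal{L}_C)$$
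is nonzero. Here $n(z)$ counts the orthants over $z$ that lie in $A^\e$. It is the constant $2^{d-1}$ if $\e=*$, and the constant $2^{d-2}$ if $\e=\pm$ and $m$ is odd. Otherwise it is $2^{d-1}$ where $\pm h_C>0$ and $0$ elsewhere. In all cases $n$ takes exactly one nonzero value.

Suppose that $\Gamma_C=0$. By the exact sequence
$$H_2^{BM}(K\setminus\R;\mathcal{L}_C)\to H_1^{BM}(K\cap\R;\mathcal{L}_C)\to H_1^{BM}(K;\mathcal{L}_C),$$
our chain is the boundary of the upper and lower halves of $K$, each carrying a section of $\mathcal{L}_C$. If a non-real point has $\gamma_a\neq0$, then both halves have nontrivial monodromy, since $0<\gamma_a<1$. Both sections then vanish, which is impossible.

So all the points with $\gamma_a\neq0$ are real. Let $r\geq2$ be their number. Let $0=\theta_0<\dots<\theta_r=\gamma_C<1$ be the partial sums of the $\gamma_a$, taken from right to left. On the $k$-th interval cut out by these points, $n$ has the constant value
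$$n_k=c_+e^{-i\pi\theta_k}+c_-e^{i\pi\theta_k},$$
where $(c_+,c_-)\neq(0,0)$. This expression vanishes for at most one $k$, because the numbers $e^{2i\pi\theta_k}$ are distinct. It takes a given nonzero value at most twice, because that is a quadratic equation in $e^{i\pi\theta_k}$.

Hence $r=2$, one value $n_j$ is zero, and the other two are equal. In particular $\e=\pm$ and $m$ is even. Now $n_k$ is proportional to $\sin\pi(\theta_k-\theta_j)$. This excludes $j=1$, for which the two other values have opposite signs. Let $a_1$ be the finite endpoint of the $j$-th interval and $a_2$ the other point. Then
$$\sin\pi\gamma_{a_1}=\sin\pi(\gamma_{a_1}+\gamma_{a_2}),$$
that is, $2\gamma_{a_1}+\gamma_{a_2}=1$. So $C$ is $\e$-balanced, a contradiction.
\end{proof}

\subsection{Monodromy eigenvalues}

Put $\lambda=e^{-2i\pi q}$. For a small open ball $B$ centered at $0$ and small $\delta>0$, put $\mathcal{F}^\pm=B\cap\{f=\pm\delta\}$. The real Milnor fiber $\mathcal{F}^\pm\cap\R^d$, oriented by $dx/df$, defines a class in $H_{d-1}^{BM}(\mathcal{F}^\pm;\C)$. We say that it \emph{carries} $\lambda$ if its component in the generalized $\lambda$-eigenspace of the monodromy $M$ is nonzero.

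\begin{thm}\label{thm:eigen}
Let $-q$ be a pole of order at least $d-1$ of $Z^\e$, and let $C$ be an essential $q$-curve of type $\e$.
\begin{enumerate}
\item Suppose that $C$ is vertical and $q>\lct_0(f)$. Then one of the two real Milnor fibers carries $\lambda$. If $\e=\pm$ and $C$ is not $\e$-balanced, the fiber of sign $\e$ does.
\item In all cases, every neighborhood of $0$ contains a point $a\in V\cap\overline{A^\e}$ such that $\lambda$ is an eigenvalue of the monodromy of $f$ at $a$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Take $\Omega=B\cap\{|f|<2\delta\}$, so that $\Omega\setminus V$ fibers over a punctured disc. The class $\Gamma^\pm$ is obtained by transporting the real Milnor fiber of sign $\pm$ along a radius. Sweeping a cycle $\xi$ of $\mathcal{F}^\pm$ over the disc cut along that radius shows that the transport of $\lambda M\xi-\xi$ is a boundary.

So if $\Gamma^\pm\neq0$, the real Milnor fiber is not in the image of $\lambda M-1$, and it carries $\lambda^{-1}$. Its class is real, so it also carries $\lambda$. Since $\Gamma^*=\Gamma^++\Gamma^-$, both claims follow from Proposition \ref{prop:chain}.

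(2) If $C$ is vertical, then $0\in\overline{A^\e}$ and we take $a=0$. For $q>\lct_0(f)$ we apply (1). For $q=\lct_0(f)$ we use \cite[Main Theorem (1)]{Est}. It says that $\lambda$ is an eigenvalue at $0$ if $C$ contains a $q$-corner, or if its complex motivic contribution
$$[C]+\sum_p\Big(\frac{\mathbb{L}-1}{\mathbb{L}^{\alpha_p}-1}-1\Big)$$
is nonzero. When $C$ contains no $q$-corner, all $\alpha_p$ are positive. The Poincar\'e specialization of this expression then has constant term $1$, so it is nonzero.

If $C$ is horizontal, $\lambda$ is an eigenvalue at every $a\in\sigma(C)\setminus\{0\}$ close to $0$, by \cite[Section 2, Proposition ``Nearby eigencycles'']{Est}. In normal crossing coordinates at a point of $C\cap\sigma^{-1}(0)\cap X^\e$, the set $X^\e$ contains a closed orthant. Hence it contains a half-branch of $C(\R)$, and we take $a$ in the image of this half-branch.
\end{proof}

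\subsection{Poles of $|f|^s$}

For $\varphi\in\mathcal{C}_c^\infty(\R^d)$, the integral $I^\e(\varphi;s)=\int_{A^\e}|f|^s\varphi\,dx$ extends meromorphically to $\C$.

\begin{thm}\label{thm:arch}
Suppose that there is an essential $q$-curve of type $\e$ that is not $\e$-balanced. Then every neighborhood of $0$ supports a test function $\varphi$ such that $I^\e(\varphi;s)$ has a pole at $-q-k$ for some integer $k\geq0$. For $\e=*$, this applies to every pole of order at least $d-1$ of $Z_{\beta,0}$.
\end{thm}

\begin{proof}
Let $C$ be the curve. Suppose first that $C$ is horizontal or that $q=\lct_0(f)$. There is a point of $C\cap X^\e$ whose image $a$ is as close to $0$ as we wish and satisfies $\lct_a(f)=q$. In the horizontal case, this follows from Proposition \ref{prop:structure}(1) and the half-branch found above. Take $\varphi\geq0$ supported near $a$, with $\varphi(a)>0$. Computed on $X(\R)$, the integral converges for $s>-q$ and tends to $+\infty$ as $s\to-q$.

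In the remaining case, take for $\Omega$ a small ball $B$ and put $\nabla=d-q\frac{df}{f}\wedge$. By Proposition \ref{prop:chain} and Poincar\'e duality, there is a smooth $d$-form $\eta$ with compact support in $B\setminus V$ such that
$$\nabla\eta=0,\qquad\int_{A^\e}|f|^{-q}\eta\neq0.$$

Let $j:B\setminus V\to B$ be the inclusion. Consider the complex of smooth forms divided by powers of $f$, with differential $\nabla$. By the Dolbeault lemma and the comparison theorem for regular connections \cite[Chapter II]{Deligne}, it is a complex of soft sheaves representing $Rj_*\mathcal{L}^\vee$. The compactly supported cohomology of $Rj_*\mathcal{L}^\vee$ on $B$ is dual to $H^*(B;j_!\mathcal{L})$. By the local conic structure, the latter is the stalk of $j_!\mathcal{L}$ at $0$, which is zero.

Hence $\eta=\nabla(\xi/f^{k-1})$, where $\xi$ is smooth with compact support in $B$. We may take $k\geq2$ even. Stokes' formula for $\operatorname{Re}s\gg0$, followed by analytic continuation, gives
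$$\int_{A^\e}|f|^s\eta=-(s+q)\int_{A^\e}|f|^{s-k}\,df\wedge\xi.$$
The left side is entire and nonzero at $s=-q$. So $I^\e(\varphi;s)$ has a pole at $-q-k$, where $\varphi\,dx=df\wedge\xi|_{\R^d}$.
\end{proof}

\begin{thm}\label{thm:exact}
Suppose that no $\alpha_j$ is a negative integer, and let $r\in\{d-1,d\}$. On a sufficiently small neighborhood of $0$, the distribution $|f|^s$ has a pole of order $r$ at $-q$ if and only if $Z_{\beta,0}$ does.
\end{thm}

\begin{proof}
By properness, we can choose the neighborhood so small that every closed stratum with a real point above it has a real point above $0$. Compute $I^*(\varphi;s)$ in normal crossing charts of $X(\R)$. By hypothesis, the distribution $|y|^{\nu_j+sN_j-1}$ has a pole at $-q$ only if $\alpha_j=0$. The pole is then simple, with residue $2\delta_0/N_j$. So the order is $d$ exactly when there is a real $q$-corner.

Otherwise, the coefficient of $(s+q)^{-(d-1)}$ is
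\begin{equation}\label{eq:pf}
2^{d-1}\sum_{C\text{ of type }*}w_C\ \mathrm{f.p.}\!\int_{C(\R)}(\varphi\circ\sigma)\,|\omega_C|.
\end{equation}
The finite parts do not depend on coordinates, since no real point has $\alpha_p\in\mathbb{Z}_{\leq0}$. By Theorem \ref{thm:criterion}, we must show that this distribution is nonzero exactly when an essential curve occurs. If a horizontal curve occurs, \eqref{eq:pf} is a nonzero positive measure away from the origin. So assume that all the curves are vertical. Then \eqref{eq:pf} is $\varphi(0)$ times a positive combination of the numbers $\mathrm{f.p.}\int|\omega_C|$.

If $q=\lct_0(f)$, all the curves are essential, and these numbers are convergent positive integrals. If $q>\lct_0(f)$, then $0<\gamma_C<1$ because $\alpha_\infty\neq-1$. For real $z$, the weighted arithmetic-geometric mean inequality gives
$$\prod_a|z-a|^{-\gamma_a}\leq\sum_a\frac{\gamma_a}{\gamma_C}|z-a|^{-\gamma_C}\leq\sum_a\frac{\gamma_a}{\gamma_C}|z-\operatorname{Re}a|^{-\gamma_C}.$$
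The two outer functions coincide exactly when a single point $a$ occurs, that is, when $C$ is inessential. Their difference is $O(|z|^{-1-\gamma_C})$ at infinity, so it is integrable. The finite part of the integral of the right side is zero. By \eqref{eq:omega}, $\mathrm{f.p.}\int|\omega_C|$ is therefore negative for essential $C$ and zero for inessential $C$.
\end{proof}

\begin{ex}
The balanced case cannot be removed from Theorem \ref{thm:arch}, even for curves. Let $f=x(x-y)^2y^5$ and $q=1/4$. The exceptional curve of the blowing-up of the origin is essential and $+$-balanced, with $\gamma_{a_1}=1/4$ and $\gamma_{a_2}=1/2$. By Theorem \ref{thm:criterion}, $-1/4$ is a pole of $Z^+_{\beta,0}$.

In polar coordinates, $I^+(\varphi;s)$ has at most a simple pole at $-1/4-k$. Its residue is a linear combination of the numbers
$$\mathrm{f.p.}\!\int_0^\infty z^{a-1}|1-z|^{b-1}dz=\frac{\Gamma(a)\Gamma(b)\Gamma(c)}{\pi}(\sin\pi a+\sin\pi c),$$
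where $a=\frac34+j-k$ with $0\leq j\leq8k$, $b=\frac12-2k$ and $c=1-a-b$. All these numbers vanish. Thus $I^+(\varphi;s)$ has no pole in $-1/4+\mathbb{Z}$, although $|f|^s$ has a pole at $-1/4$ by Theorem \ref{thm:exact}.
\end{ex}

\begin{thebibliography}{dFKX17}

\bibitem[Bar85]{Barlet} D. Barlet, \emph{Contribution effective dans le cas r\'eel}, Compositio Math. 56 (1985).

\bibitem[BCHM10]{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[BSZ26]{BSZ} N. Budur, Q. Shi, H. Zuo, \emph{The monodromy conjecture for remarkable poles}, arXiv:2611.30999.

\bibitem[DY26]{DY} D. Davis, R. Yang, \emph{Multivariate V-filtrations and the Strong Monodromy Conjecture for hyperplane arrangements}, arXiv:2605.25314.

\bibitem[dFKX17]{dFKX} T. de Fernex, J. Koll\'ar, C. Xu, \emph{The dual complex of singularities}, Adv. Stud. Pure Math. 74 (2017).

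\bibitem[Del70]{Deligne} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem[DL92]{DL} J. Denef, F. Loeser, \emph{Caract\'eristiques d'Euler--Poincar\'e, fonctions z\^eta locales et modifications analytiques}, J. Amer. Math. Soc. 5 (1992); \emph{Motivic Igusa zeta functions}, J. Algebraic Geom. 7 (1998).

\bibitem[Est26]{Est} A. Esterov, \emph{The monodromy conjecture for high-order poles, and norms of residue antiderivatives}, arXiv:2610.22111.

\bibitem[Fic05]{Fichou} G. Fichou, \emph{Motivic invariants of arc-symmetric sets and blow-Nash equivalence}, Compositio Math. 141 (2005).

\bibitem[Fuj11]{Fujino} O. Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. 47 (2011).

\bibitem[Jau26a]{Jau1} T. Jaudon, \emph{Poles of real motivic zeta functions for curves}, arXiv:2601.02180.

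\bibitem[Jau26b]{Jau2} T. Jaudon, \emph{Real log canonical thresholds and real log canonical thresholds with signs}, arXiv:2611.17004.

\bibitem[Kol13]{Kollar} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.

\bibitem[KM98]{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Loe88]{Loeser} F. Loeser, \emph{Fonctions d'Igusa $p$-adiques et polyn\^omes de Bernstein}, Amer. J. Math. 110 (1988).

\bibitem[MP03]{MP} C. McCrory, A. Parusi\'nski, \emph{Virtual Betti numbers of real algebraic varieties}, C. R. Math. Acad. Sci. Paris 336 (2003).

\bibitem[NX16]{NX} J. Nicaise, C. Xu, \emph{Poles of maximal order of motivic zeta functions}, Duke Math. J. 165 (2016).

\bibitem[Vey95]{Veys} W. Veys, \emph{Determination of the poles of the topological zeta function for curves}, Manuscripta Math. 87 (1995).

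\end{thebibliography}

\end{document}
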